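# A short proof of eigenvalue decorrelation for random Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shirley's decorrelation estimate for one-dimensional alloy-type and random hopping models. The proof uses no localization, no Wegner or Minami estimate, and no monotonicity. For finite-range models it gives the optimal bound $Cl^2|I||I'|$ on the expected number of eigenvalue pairs in $I\times I'$. A separate final section gives a short proof of Shirley's companion result, that localization and a Wegner estimate imply a Minami estimate.

## 1. Introduction

### Models

Let $H$ be the Jacobi matrix
$$(Hu)_n=a_{n+1}u_{n+1}+a_nu_{n-1}+V_nu_n$$
on $\Lambda=\{1,\dots,l\}$, with Dirichlet or periodic boundary conditions. In the periodic case $a_1$ joins $l$ to $1$. We always assume $1/M\le |a_n|\le M$. Let $(\omega_j)_{j\in\mathbb Z}$ be independent random variables with $|\omega_j|\le M$ and with densities bounded by $M$. We consider three models.

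* **(A) Finite-range alloy.** The sequence $a$ is deterministic, and $V_n=\sum_{i=0}^r d_i\,\omega_{n+i}$ with $d_0\neq0$. Up to a shift of indices, this allows every nonzero finitely supported real $d$. The case $r=0$ is the Anderson model.
* **(B) Random hopping.** Here $V=0$ and $a_n=\omega_n$. For this model we set $r=1$.
* **(C) Infinite-range alloy.** The sequence $a$ is deterministic, and $V_n=\sum_{i\in\mathbb Z}d_i\,\omega_{n+i}$, where $d$ decays exponentially and its Fourier transform $\hat d$ has no zero.

Let $\mathcal P(\varepsilon)$ be the probability that $H$ has both an eigenvalue within $\varepsilon$ of $E$ and an eigenvalue within $\varepsilon$ of $E'$.

### Known results

The main theorem of Shirley [S1, Theorem 2.2] is the decorrelation estimate
$$\mathcal P(1/L)\le C\,l^2L^{-4/3}e^{(\log L)^\beta}\qquad\big(l\asymp L^\alpha,\ 0<\alpha<1,\ \tfrac12<\beta<1\big).\tag{1}$$
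It is established model by model [S1, Theorems 1.4, 4.2, 4.17], using localization and a Wegner estimate. In (A) and (C) it requires that $E\ne E'$ and that $d$ has one sign. In (B) it requires $EE'\ne0$ and $|E|\ne|E'|$.

The method is due to Klopp [K1], whose paper on the Anderson model states the bound $C(l/L)^2e^{(\log L)^\beta}$. It was also used by Trinh [T], and by Shirley [S2, S3] for further models. In [S1] it has four stages:

1. Localization reduces the problem to boxes of logarithmic size.
2. A Minami estimate isolates the two eigenvalues and so controls their Hessians.
3. A case analysis shows that their gradients are rarely almost parallel.
4. Local inversion and monotonicity bound the remaining probability.

Hislop, Krishna and Shirley [HKS] simplified this scheme using Harnack's curve theorem, and they allowed some sign-changing potentials. Their argument still uses localization and a Minami-type estimate. It avoids stage 3 by assuming that $|E-E'|$ exceeds four times the dimension, so it does not cover all the energies in (1).

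### What is new

Theorem 4.2 of [S1] allows the two energies to come with different coupling constants. To include this, fix $g\neq0$ and let $H'$ be $H$ with $V$ replaced by $gV$. In (B) and (C) we take $g=1$, so that $H'=H$.

In (A), call $(E,E')$ *admissible* unless $g=\pm1$ and $E'=gE$. For $g=1$ this just means $E\ne E'$. In (B), call $(E,E')$ admissible if $EE'\neq0$ and $|E|\ne|E'|$. The admissible pairs form an open set. Let $N(I)$ and $N'(I)$ count the eigenvalues of $H$ and $H'$ in $I$.

**Theorem 1.** *In model (A) or (B), let $\mathcal K$ be a compact set of admissible pairs. There are $C$ and $l_0$, depending only on $M,d,g,\mathcal K$, such that*
$$\mathbb E\big[N(I)\,N'(I')\big]\le C\,l^2\,|I|\,|I'|$$
*for all $l\ge l_0$ and all intervals with $I\times I'\subset\mathcal K$.*

**Theorem 2.** *In model (C), let $E\neq E'$ and $\eta>0$. There are $C$ and $l_0$ such that $\mathcal P(\varepsilon)\le C\,l^2\varepsilon^{2-\eta}$ for all $l\ge l_0$ and $0<\varepsilon<1$.*

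Taking $\varepsilon=1/L$ gives (1) for all three models, with a better power of $L$. The sign condition on $d$, whose removal is left open in [S1, §4.2], is not needed. The constants are uniform in $a$, so in (A) and (C) a random $a$ independent of $\omega$ is covered by conditioning.

To recover [S1, Theorem 4.2], in the notation used there, take $r=0$, $d_0=1/\lambda_E$, $g=\lambda_E/\lambda_{E'}$, and the energies $\mu_E/\lambda_E$ and $\mu_{E'}/\lambda_{E'}$. The hypothesis of that theorem is then exactly admissibility.

To my knowledge, Theorem 1 is new even for the Anderson model. Its order is optimal. In the ergodic case, the left side is of order $l^2$ for fixed intervals charged by the density of states, and one may subdivide such intervals.

The proof of Theorem 1 has two steps. First, the area formula and Bézout's theorem bound the expected number of eigenvalue pairs *weighted by a Jacobian* (§2). Second, a linear-algebra inequality on windows of *fixed* length removes the weight (§§3–4). Stages 1, 2 and 4 above are replaced by Lemma 3, and the case analysis of stage 3 is replaced by the nonvanishing of one polynomial.

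The use of two-variable Jacobians comes from [K1], and degree bounds appear in [HKS]. Detecting parallel gradients by a nonzero analytic function of nearby variables appears in [S2]. No result of these papers is used below.

Throughout, $c$ and $C$ denote positive constants independent of the volume and of the interval lengths.

## 2. Counting pairs with a Jacobian weight

In §§2–4 we work in model (A) or (B). In (A), any finite string of values $V_n$ can be prescribed by a choice of real $\omega$, because the linear system is triangular with diagonal $d_0$.

The spectra of $H$ and $H'$ are almost surely simple. With Dirichlet conditions they are always simple. With periodic conditions, the discriminant of the characteristic polynomial is a nonzero polynomial in $\omega$: in (A) take the $V_n$ far apart, and in (B) take $a_1=0$ and the other $a_n$ nonzero.

Let $\lambda,\mu$ be simple eigenvalues of $H,H'$, with real unit eigenvectors $u,v$. Write $\partial_j=\partial/\partial\omega_j$. The formula $\partial_j\lambda=\langle u,(\partial_jH)u\rangle$ gives, for $r<j\le l$,
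$$\partial_j\lambda=\sum_{i=0}^r d_iu_{j-i}^2\quad\text{in (A)},\qquad \partial_j\lambda=2u_{j-1}u_j\quad\text{in (B)}.\tag{2}$$
The derivative $\partial_j\mu$ is $g$ times the same expression in $v$. Put
$$J_{jk}=\partial_j\lambda\,\partial_k\mu-\partial_k\lambda\,\partial_j\mu ,$$
and let $\mathbb E_{jk}$ denote expectation over $\omega_j,\omega_k$ only.

**Lemma 3.** *With the sum taken over simple eigenvalues,*
$$\mathbb E_{jk}\sum_{\lambda\in I,\ \mu\in I'}|J_{jk}|\le 4M^2(r+1)^2\,|I|\,|I'|.$$

*Proof.* We may assume $j\ne k$. Fix all other variables. Label the eigenvalues in increasing order. For each pair of labels, apply the area formula (change of variables with multiplicity) to $(\omega_j,\omega_k)\mapsto(\lambda,\mu)$, on the open set where both eigenvalues are simple and $J_{jk}\ne0$. Summing over labels gives
$$\int_{\mathbb R^2}\sum_{\lambda\in I,\ \mu\in I'}|J_{jk}|\,d\omega_j\,d\omega_k=\int_{I\times I'}\nu(E,E')\,dE\,dE'.$$
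Here $\nu(E,E')$ is the number of points $(\omega_j,\omega_k)$ at which $E,E'$ are simple eigenvalues of $H,H'$ with $J_{jk}\ne0$.

At such a point the polynomials $\det(H-E)$ and $\det(H'-E')$ both vanish. Their gradients are nonzero multiples of $\nabla\lambda$ and $\nabla\mu$, so they are linearly independent. Both polynomials have degree at most $2(r+1)$, since $\partial_jH$ and $\partial_kH$ have rank at most $r+1$.

By Bézout's theorem, two polynomials of degree at most $D$ in two variables have at most $D^2$ common zeros with independent gradients. (A common factor cannot vanish at such a zero, so it may be divided out.) Thus $\nu\le4(r+1)^2$. The joint density of $(\omega_j,\omega_k)$ is at most $M^2$, and the lemma follows. ∎

## 3. The gradients as a linear system

Put $e_n=E-V_n$, so that the eigenvalue equation reads $a_{n+1}u_{n+1}=e_nu_n-a_nu_{n-1}$. Multiplying it by $u_n$, and also squaring it, shows that $U_n=u_n^2$ and $X_n=a_nu_{n-1}u_n$ satisfy the *linear* system
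$$X_{n+1}=e_nU_n-X_n,\qquad a_{n+1}^2U_{n+1}=e_n^2U_n-2e_nX_n+a_n^2U_{n-1}.\tag{3}$$
Each step $(U_{n-1},X_n,U_n)\mapsto(U_n,X_{n+1},U_{n+1})$ is invertible.

Now let $(U,X)$ be any real solution of (3) for $n\ge1$. Let $(U',X')$ be any solution of the same system with $e'_n=E'-gV_n$ in place of $e_n$. The two solutions are determined by
$$Z=(U_0,X_1,U_1,U'_0,X'_1,U'_1)\in\mathbb R^6 .$$
Set $m=r+25$. Guided by (2), define linear forms in $Z$, for $r\le j\le m$, by
$$Y_j=\sum_{i=0}^rd_i\,(U_{j-i}-U'_{j-i})\quad\text{in (A)},\qquad Y_j=X_j-X'_j\quad\text{in (B)}.$$

**Lemma 4.** *Let $(E,E')$ be admissible, and in (A) fix $a$. For some real $\omega$, with nonzero entries in (B), the forms $Y_r,\dots,Y_m$ have trivial common kernel.*

This $\omega$ need not lie in the support of the distribution.

*Proof for (B).* Choose $a_3^2\ne a_4^2$, and suppose that all $Y_j$ vanish. The first equation of (3) gives $EU_n=X_n+X_{n+1}=E'U'_n$ for $1\le n\le5$. The second equation, multiplied by $E$, becomes
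$$a_{n+1}^2\,EU_{n+1}-a_n^2\,EU_{n-1}=E^2(X_{n+1}-X_n).\tag{4}$$
For $n=2,3,4$ the left side is the same for both solutions. Since $E^2\ne E'^2$, we get $X_2=X_3=X_4=X_5$, and hence $EU_2=EU_3=EU_4=2X_3$. Now (4) with $n=3$ gives $(a_4^2-a_3^2)X_3=0$. So $(U_2,X_3,U_3)=0$, and likewise for the primed solution. Therefore $Z=0$.

*Proof for (A).* Note that $U_n$, $X_n$ and $Y_n$ involve only $V_1,\dots,V_{n-1}$.

*Claim.* Fix $n>r$, the values $V_1,\dots,V_{n-1}$, and $Z$. If $Y_{n+1},\dots,Y_{n+4}$ vanish identically as polynomials in $V_n,\dots,V_{n+3}$, then $Z=0$.

The coefficient of $V_k^2$ in $Y_{k+1}$ is $d_0a_{k+1}^{-2}(U_k-g^2U'_k)$. Hence, identically,
$$U_k=g^2U'_k\qquad(n\le k\le n+3).$$
For $k=n$ and $k=n+1$, compare the coefficients of $V_k^2$ in $U_{k+2}=g^2U'_{k+2}$. This gives $e_{k+1}^2U_k=g^4(e'_{k+1})^2U'_k$, that is,
$$\big[(E-V_{k+1})^2-g^2(E'-gV_{k+1})^2\big]\,U_k=0 .$$
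The bracket is the zero polynomial only if $g=\pm1$ and $E'=gE$, which is excluded. So $U_n=U_{n+1}=0$ identically. Then (3) gives $2e_nX_n=a_n^2U_{n-1}$ for every $V_n$, so $X_n=U_{n-1}=0$. The same reasoning applies to the primed solution, and the claim follows.

Choose $V_1,\dots,V_r$ arbitrarily, and take $n=r+1,r+5,\dots,r+21$ in turn. If the common kernel of $Y_r,\dots,Y_n$ contains some $Z\neq0$, the claim lets us choose $V_n,\dots,V_{n+3}$ so that one of the next four forms is nonzero at $Z$. The dimension of the common kernel then drops. After six rounds it is zero. ∎

## 4. Proof of Theorem 1

We need a standard sublevel bound for polynomials.

**Lemma 5.** *Let $R$ be a polynomial in $n$ variables, of degree at most $D\ge1$, with some coefficient of modulus at least $1$. Then*
$$\big|\{x\in[-M,M]^n:|R(x)|\le\delta\}\big|\le C\delta^\gamma\qquad(\delta>0),$$
*where $C,\gamma>0$ depend only on $n,D,M$.*

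*Proof.* We may assume $\delta\le 1$. Let $n=1$. If the set has measure $h>0$, it contains $D+1$ points at mutual distance at least $h/(2D+2)$. Lagrange interpolation at these points gives $1\le C\delta h^{-D}$.

For $n>1$, write $R=\sum_iR_i\,x_n^i$, where some $R_i$ satisfies the hypothesis in $n-1$ variables. By induction, $|R_i|\ge\sqrt\delta$ outside a set of measure $C\delta^{\gamma/2}$. Outside that set, apply the one-variable case to $R/\sqrt\delta$. ∎

The next proposition says that the two gradients are quantitatively independent near every site.

**Proposition 6.** *Fix $p>0$ and a compact set $\mathcal K$ of admissible pairs. There are $w$ and $C$ such that the following holds for $l\ge w$. Each $x\in\Lambda$ lies in an interval $W_x\subset\Lambda$ of $w$ sites, and there is a $C$-Lipschitz function $\kappa_x\ge0$ of $(\omega_n)_{n\in W_x}$ with these properties.*

*(i) For all simple eigenvalues with $(\lambda,\mu)\in\mathcal K$ and all $t,t'\in\mathbb R$,*
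$$\kappa_x\,\big(|t|\,u_x^2+|t'|\,v_x^2\big)\le C\sum_{j\in W_x}|t\,\partial_j\lambda-t'\,\partial_j\mu| .$$

*(ii) For all $j,k$ there is a random variable $\kappa_x^{jk}\in[0,\kappa_x]$, not depending on $\omega_j,\omega_k$, such that $\mathbb P(\kappa_x^{jk}\le\delta)\le C\delta^p$ for all $\delta>0$.*

*Proof.* Let $T$ be the matrix of the map $Z\mapsto(a_1\cdots a_m)^2\,(Y_r,\dots,Y_m)$. The prefactor clears the denominators coming from (3). Hence
$$R=\det(T^{\mathsf T}T)\ge0$$
is a polynomial in $\omega,a,E,E'$. It is the product of the squares of the six singular values of $T$. These are bounded, so
$$R\,|Z|\le C\sum_{j=r}^m|Y_j|.\tag{5}$$

By Lemma 4, $R$ is a nonzero polynomial in $\omega$ for each $(E,E')\in\mathcal K$ and, in (A), each $(a_1,\dots,a_m)$. These parameters range over a compact set, so the largest modulus of a coefficient is bounded below. Lemma 5 then gives, uniformly in the parameters,
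$$\mathbb P(R\le\delta)\le C\delta^\gamma.\tag{6}$$

Call $\{z,\dots,z+m+r\}$ a *block*, and let $R_z$ be $R$ with all indices shifted by $z$. It involves only the $\omega_n$ with $n$ in that block. Choose an integer $b$ with $\gamma(b-2)-2\ge p$, and set $w=b(m+r+1)$. Let $W_x\subset\Lambda$ be an interval of $w$ sites containing $x$. Split it into $b$ blocks, and put
$$\kappa_x=\min_{(E,E')\in\mathcal K}\ \max_z\ R_z(\omega;E,E'),$$
where the maximum runs over these blocks. This function is Lipschitz. Define $\kappa_x^{jk}$ in the same way, omitting the blocks that contain $j$ or $k$.

(i) Choose a block with $R_z(\omega;\lambda,\mu)\ge\kappa_x$. Apply (5) there, with $(U,X)$ equal to $t$ times the solution built from $u$, and $(U',X')$ equal to $gt'$ times the solution built from $v$. By (2), the forms $Y$ equal $t\,\partial_j\lambda-t'\,\partial_j\mu$ for $z+r\le j\le z+m$, up to a factor $a_j/2$ in (B). Also
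$$|Z|\ge c\,|t|\,(u_z^2+u_{z+1}^2)+c\,|t'|\,(v_z^2+v_{z+1}^2)\ge c'\big(|t|\,u_x^2+|t'|\,v_x^2\big),$$
because $|x-z|<w$ and the one-step transfer matrices and their inverses are bounded. This proves (i). The eigenvalue equations were used only at interior sites of $\Lambda$, so the boundary condition plays no role.

(ii) Let $\delta\le1$, and take a $\delta$-net in $\mathcal K$ with at most $C\delta^{-2}$ points. Each $R_z$ is Lipschitz in $(E,E')$. So if $\kappa_x^{jk}\le\delta$, then at some point of the net all the retained $R_z$ are at most $C\delta$. There are at least $b-2$ of them, and they are independent. By (6), the probability is at most $C\delta^{\gamma(b-2)-2}\le C\delta^p$. ∎

**Proof of Theorem 1.** Take $p=3$ and $l_0=w$. Apply (i) at $x$ with $(t,t')=(\partial_k\mu,\partial_k\lambda)$, and at $y$ with $(t,t')=(0,1)$:
$$\kappa_xu_x^2\,|\partial_k\mu|\le C\sum_{j\in W_x}|J_{jk}|,\qquad \kappa_yv_y^2\le C\sum_{k\in W_y}|\partial_k\mu| .$$
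Together these give
$$\kappa_x\kappa_y\,u_x^2v_y^2\le C\sum_{j\in W_x}\sum_{k\in W_y}|J_{jk}|.\tag{7}$$
By (ii), all the $\kappa$'s are almost surely positive. Divide (7) by $\kappa_x\kappa_y$ and use $\sum_{x,y}u_x^2v_y^2=1$. Summing over the eigenvalue pairs gives
$$N(I)N'(I')\le C\sum_{x,y\in\Lambda}\ \sum_{j\in W_x}\sum_{k\in W_y}\frac1{\kappa_x^{jk}\kappa_y^{jk}}\sum_{\lambda\in I,\ \mu\in I'}|J_{jk}| .$$

The weight $1/(\kappa_x^{jk}\kappa_y^{jk})$ does not depend on $\omega_j,\omega_k$. Its expectation is bounded, by Cauchy–Schwarz and (ii) with $p=3$. Taking $\mathbb E_{jk}$ first and applying Lemma 3, each of the $l^2w^2$ terms has expectation at most $C|I||I'|$. ∎

## 5. Proof of Theorem 2

We may assume that $\eta<1$ and that $\varepsilon$ is small. Put $\delta=\varepsilon^{\eta/3}$ and $p=6/\eta$. Let $\mathcal K$ be a closed square centred at $(E,E')$ that misses the diagonal.

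Apply Proposition 6 to the Anderson model whose variables are the $V_n$ themselves, uniformly distributed on $[-M\|d\|_1,M\|d\|_1]$. We obtain Lipschitz functions $\kappa_x(V)$ of $V|_{W_x}$, for which $\{\kappa_x\le2\delta\}$ has Lebesgue measure at most $C\delta^p=C\varepsilon^2$.

Each site lies in fewer than $2w$ windows. So summing (7) over $x,y$ gives the deterministic inequality
$$\min_x\kappa_x(V)^2\le C\sum_{n,n'\in\Lambda}|A_{nn'}|,\qquad A_{nn'}=u_n^2v_{n'}^2-u_{n'}^2v_n^2.\tag{8}$$
It holds for every potential bounded by $M\|d\|_1$ and every pair of simple eigenvalues in $\mathcal K$.

Now return to model (C). The translates of $d$ are linearly independent, as one sees by Fourier transform. So the matrix $(d_{j-n})_{n\in W_x,\,j\in\mathbb Z}$ has an invertible $w\times w$ submatrix, which can be taken the same for every $x$. Conditioning on the remaining $\omega_j$ shows that $V|_{W_x}$ has a density bounded uniformly in $x$. Hence the event
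$$\Omega=\{\kappa_x(V)>2\delta\text{ for all }x\in\Lambda\}$$
has probability at least $1-Cl\varepsilon^2$.

Let $\tilde d=d\,\mathbf 1_{[-h,h]}$, with $h\asymp|\log\varepsilon|$ chosen so that $M\|d-\tilde d\|_1\le\varepsilon$. The corresponding operator $\tilde H$ is of type (A) with $r\le2h$, and $\|V-\tilde V\|_\infty\le\varepsilon$. On $\Omega$ we therefore have $\kappa_x(\tilde V)\ge2\delta-C\varepsilon\ge\delta$ for all $x$.

Since $1/\hat d$ is smooth, convolution with $d$ is invertible on $\ell^1(\mathbb Z)$. Thus $\|\tilde d*f\|_1\ge c\|f\|_1$, uniformly for small $\varepsilon$. The Jacobians of $\tilde H$ are
$$J_{jk}=\sum_{n,n'\in\Lambda}\tilde d_{j-n}\,\tilde d_{k-n'}\,A_{nn'} .$$
Apply the convolution bound in each index, and then (8). On $\Omega$, every pair of simple eigenvalues of $\tilde H$ in $\mathcal K$ therefore satisfies $\sum_{j,k}|J_{jk}|\ge c\delta^2$.

If $H$ has eigenvalues within $\varepsilon$ of $E$ and $E'$, then $\tilde H$ has eigenvalues within $2\varepsilon$ of them. The matrix $\tilde H$ depends on at most $l+2h$ variables. Markov's inequality and Lemma 3 now give
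$$\mathcal P(\varepsilon)\le Cl\varepsilon^2+C\delta^{-2}(l+2h)^2h^2\varepsilon^2\le C\,l^2\varepsilon^{2-\eta}.\qquad∎$$

This completes the proof of (1) for all three models.

## 6. The companion Minami estimate

This section is independent of the previous ones. Let $H$ be any random Jacobi operator with $1/M\le|a_n|\le M$ and $|V_n|\le M$. Write $H_B$ for its Dirichlet restriction to an interval $B$, and let $\Lambda=\{1,\dots,L\}$. As in [S1], assume the following on an open set of energies $\mathcal I$.

* **(IAD)** Restrictions to intervals at distance at least $S$ are independent.
* **(W)** For some $s\in(0,1]$ and $q\ge1$, and all intervals $I\subset\mathcal I$ and $B$, we have $\mathbb P(\sigma(H_B)\cap I\neq\emptyset)\le C|I|^s|B|^q$.
* **(Loc)** For some $\xi\in(0,1)$, we have $\mathbb E\sum_ye^{|x-y|^\xi}|\mathbf 1_I(H_\Lambda)(x,y)|\le C$, uniformly in $L$, in the interval $I\subset\mathcal I$ and, as usual, in the base point $x\in\Lambda$.

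**Theorem 7.** *For $E$ in a compact subset of $\mathcal I$, all small $\varepsilon$ and all $L$, the number $N$ of eigenvalues of $H_\Lambda$ in $[E-\varepsilon,E+\varepsilon]$ satisfies*
$$\mathbb E[N(N-1)]\le C(\varepsilon^sL)^2\,|\log\varepsilon|^{2(1+s+q)/\xi}.$$

If $\varepsilon\asymp L^{-1/s'}$ with $0<s'<s$, then $\varepsilon^sL$ decays like a power of $L$. Hence $\sum_{k\ge2}\mathbb P(N\ge k)\le C(\varepsilon^sL)^{1+\rho}$ for every $\rho\in(0,1)$. This is [S1, Theorems 1.3 and 2.1].

The idea of converting two close eigenvalues into two separated resonant intervals is Klopp's [K2]; see also Bourgain [B]. Characteristic polynomials give a short proof of this step.

**Lemma 8.** *There is $C=C(M,S)$ with the following property. Suppose that $H_{[1,n]}$ has consecutive eigenvalues $\lambda<\mu$ with $\tau=\mu-\lambda\le1/C$. Then there are $x,y\in[1,n]$ with $y-x>S$ such that both $H_{[1,x]}$ and $H_{[y,n]}$ have an eigenvalue within $Cn\tau$ of $\lambda$.*

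*Proof.* Normalize the eigenvectors by $u_1=v_1=1$, and extend them by zero to the sites $0$ and $n+1$. The three-term recurrence gives, for $1\le k\le n$,
$$u_k=\frac{\det(\lambda-H_{[1,k-1]})}{a_2\cdots a_k}=u_n\,\frac{\det(\lambda-H_{[k+1,n]})}{a_{k+1}\cdots a_n},\tag{9}$$
and likewise for $v$ and $\mu$. By strict interlacing, $H_{[1,n-1]}$ has exactly one eigenvalue in $[\lambda,\mu]$, and it lies in the interior. Hence $u_nv_n<0$.

Let $\theta\in(0,1)$ be a small constant. Let $x\ge1$ be the first index with $\operatorname{dist}(\lambda,\sigma(H_{[1,x]}))\le n\tau/\theta$; then $x\le n-1$. For $1\le k\le x$, formula (9) gives
$$\frac{v_k}{u_k}=\prod_{\zeta\in\sigma(H_{[1,k-1]})}\Big(1+\frac{\tau}{\lambda-\zeta}\Big),$$
and every factor is within $\theta/n$ of $1$. So $|v_k-u_k|\le2\theta|u_k|$ for $0\le k\le x$.

Let $z=\min(x+S,n)$. Starting from the sites $x-1,x$, apply at most $S+1$ transfer matrices. These are bounded, have bounded inverses, and are Lipschitz in the energy. Therefore
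$$\|(v_z,v_{z+1})-(u_z,u_{z+1})\|_\infty\le C_1(\theta+\tau)\,\|(u_z,u_{z+1})\|_\infty ,$$
with $C_1=C_1(M,S)\ge1$.

Take $\theta=1/(4C_1)$ and assume $\tau\le\theta$. Then $u_kv_k>0$ for an index $k\in\{z,z+1\}$ maximizing $|u_k|$. Since $u_nv_n<0$ and $u_{n+1}=0$, we have $k<n$, and so $z=x+S$. By the second formula in (9), $\det(\,\cdot-H_{[k+1,n]})$ has opposite signs at $\lambda$ and $\mu$. Take $y=k+1$. ∎

**Proof of Theorem 7.** Let $P=\mathbf 1_{[E-\varepsilon,E+\varepsilon]}(H_\Lambda)$, and let $\phi_x$ be its $x$-th column. Since $P$ is a real orthogonal projection,
$$N(N-1)=\sum_{x,y\in\Lambda}G_{xy},\qquad G_{xy}=P_{xx}P_{yy}-P_{xy}^2\in[0,1].$$
Here $G_{xy}$ is the Gram determinant of $\phi_x,\phi_y$, and $G_{xx}=0$. Put $h=\lceil(5|\log\varepsilon|)^{1/\xi}\rceil$. Since $\mathbb E\,G_{xy}\le\varepsilon^2+\mathbb P(G_{xy}\ge\varepsilon^2)$, it suffices to show, for $x\ne y$, that
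$$\mathbb P(G_{xy}\ge\varepsilon^2)\le C\varepsilon^{2s}h^{2(1+s+q)}.\tag{10}$$

Let $B_x=\Lambda\cap[x-h,x+h]$. By (Loc) and Markov's inequality, outside an event of probability $C\varepsilon^2$ we have $\|\mathbf 1_{B_x^c}\phi_x\|\le\varepsilon^3$ and $\|\mathbf 1_{B_y^c}\phi_y\|\le\varepsilon^3$. Assume this, and assume $G_{xy}\ge\varepsilon^2$.

The Gram matrix is a principal submatrix of $P$, so its eigenvalues lie in $[\varepsilon^2,1]$. Thus every unit vector in the span of $\phi_x,\phi_y$ has norm at most $2\varepsilon^2$ outside $B_x\cup B_y$. Also $\phi_x/\|\phi_x\|$ has norm at most $\varepsilon^2$ outside $B_x$, and likewise for $y$.

If a unit vector $\psi\in\operatorname{Ran}P$ has norm at most $2\varepsilon^2$ outside an interval $B\subset\Lambda$, then
$$\|(H_B-E)\mathbf 1_B\psi\|\le\varepsilon+C\varepsilon^2\le2\varepsilon\|\mathbf 1_B\psi\|.\tag{11}$$

Suppose first that $|x-y|\ge2h+S$. By (11), both $H_{B_x}$ and $H_{B_y}$ have an eigenvalue within $2\varepsilon$ of $E$. By (IAD) and (W), this has probability at most $C\varepsilon^{2s}h^{2q}$.

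Otherwise, let $B$ be the smallest interval containing $B_x\cup B_y$, so that $|B|\le Ch$. Then (11) holds on a two-dimensional space, and $H_B$ has two eigenvalues within $2\varepsilon$ of $E$. Lemma 8 gives an initial and a final segment of $B$, at distance greater than $S$, each with an eigenvalue within $Ch\varepsilon$ of $E$. There are at most $Ch^2$ choices of these segments. By (IAD) and (W), the probability is at most $Ch^2\big((h\varepsilon)^sh^q\big)^2$. This proves (10). ∎

The applications to spectral statistics in [S1] come from inserting the decorrelation and Minami estimates into the framework of Germinet and Klopp [GK]. Theorems 1, 2 and 7 supply these inputs; we do not repeat that deduction.

## References

Theorem numbers for [S1] refer to its November 2013 arXiv version.

[B] J. Bourgain, *On eigenvalue spacings for the 1-D Anderson model with singular site distribution*, arXiv:1308.4905.

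[GK] F. Germinet and F. Klopp, *Spectral statistics for random Schrödinger operators in the localized regime*, J. Eur. Math. Soc. 16 (2014), 1967–2031.

[HKS] P. D. Hislop, M. Krishna and C. Shirley, *Decorrelation estimates for random Schrödinger operators with non rank one perturbations*, J. Spectr. Theory 11 (2021), 63–89; arXiv:1809.01236.

[K1] F. Klopp, *Decorrelation estimates for the eigenlevels of the discrete Anderson model in the localized regime*, Comm. Math. Phys. 303 (2011), 233–260; arXiv:1004.1261.

[K2] F. Klopp, *Inverse tunneling estimates and applications to the study of spectral statistics of random operators on the real line*, arXiv:1101.0900.

[S1] C. Shirley, *Decorrelation estimates for random discrete Schrödinger operators in dimension one and applications to spectral statistics*, arXiv:1311.6036.

[S2] C. Shirley, *Decorrelation estimates for some continuous and discrete random Schrödinger operators in dimension one and applications to spectral statistics*, arXiv:1409.8376.

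[S3] C. Shirley, *Decorrelation estimates for some continuous and discrete random Schrödinger operators in dimension one, without covering condition*, arXiv:1505.06112.

[T] T. P. Trinh, *Decorrelation estimates for a 1D tight binding model in the localized regime*, arXiv:1212.3991.
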